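\documentclass[12pt,aps,prd,a4paper,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Exactly Axial Light and Heavy $Z'$ from Chiral $U(1)_X$ Gauge Symmetries:\\ Three Generations, Uniqueness and Minimal Higgs Content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Searches for a spin-one mediator are often interpreted in terms of purely axial or mixed vector--axial couplings, which are hard to obtain from a renormalizable theory. With three right-handed neutrinos as the only new fermions, purely axial couplings were recently obtained for two generations, in the gauge basis and in the light $Z'$ limit. We treat this class of $U(1)_X$ models exactly at tree level. Two Higgs doublets and integer charges suffice to make the couplings of all nine charged fermions purely axial in the mass basis, for a light or a heavy $Z'$, without flavor changing neutral currents. We prove that this coupling pattern is unique, and that one doublet suffices only at $M_{Z'}=\sqrt2M_W$. Without $Z$--$Z'$ mixing or flavor violation, a $Z'$ with a nonzero purely axial quark coupling can be purely axial for at most seven charged fermions. We give a model that reaches this bound and includes the first two generations. Finally, we show that every pattern of vector and axial couplings to $u$, $d$ and $e$ can be realized at sufficiently small overall strength. We determine the smallest number of doublets required, which never exceeds four.
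\end{abstract}

\maketitle
\tableofcontents

%=====================================================================
\section{Introduction}\label{sec:intro}

Analyses of neutrino scattering, dark matter signals and nuclear transitions commonly take the vector and axial couplings of a new mediator to be free parameters \cite{Aristizabal,Hooper,Fieg}. If the mediator is the $Z'$ of a gauged $U(1)_X$, they are not free. The gauge anomalies must cancel, and the Yukawa interactions must be invariant. An axial charge also forces some Higgs doublet to carry $U(1)_X$ charge, and the resulting $Z$--$Z'$ mixing changes the couplings. With one doublet, this mixing cancels the axial couplings of a light $Z'$ \cite{Fayet90,Kahn}.

Most completions of a purely axial mediator add fermions charged under the Standard Model (SM) group. Generation independent axial quark charges have an $[SU(3)_C]^2U(1)_X$ anomaly, which Refs.~\cite{Hooper,Ismail} cancel with new colored states. The two doublet model of Ref.~\cite{Kahn} also contains such states. The recent models of Ref.~\cite{Dutta} use a left-right symmetric gauge group with heavy partners of the quarks and leptons.

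Prajapati and Srivastava \cite{PS} showed that three right-handed neutrinos can be enough. They solved the anomaly conditions for two Yukawa patterns with two doublets, and found a benchmark whose first two generations are purely axial and whose third is purely vector. The framework has since been applied to the ATOMKI anomaly \cite{Batra}. Their result holds in the gauge basis, for $M_{Z'}\ll M_Z$, and when one doublet has a negligible vacuum expectation value (VEV). In the mass basis the benchmark has vector and flavor changing neutral current (FCNC) couplings (Sec.~\ref{sec:two}). No purely axial heavy $Z'$ is constructed there.

In this work we remove these restrictions. Our assumptions are the following.
\begin{itemize}
\item The gauge group is $\mathrm{SM}\otimes U(1)_X$, with arbitrary kinetic mixing.
\item The only new fermions are three right-handed neutrinos. All three generations may carry different charges.
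\item The scalars are $N$ Higgs doublets and any number of SM singlets, with arbitrary VEVs that preserve electric charge.
\item Renormalizable Yukawa couplings generate all charged fermion masses and the Cabibbo--Kobayashi--Maskawa (CKM) matrix, which has no vanishing entry.
\end{itemize}
We work at tree level and make no expansion in masses, VEVs or couplings. There are three main results.
\begin{itemize}
\item With two doublets, all nine charged fermions can be purely axial, for a light or a heavy $Z'$. Only one coupling pattern does this (Result~\ref{r:nine}).
\item With three doublets, $u,d,s,c,t,e,\mu$ can share a common purely axial coupling with no $Z$--$Z'$ mixing at all. Seven fermions is the maximum, and three doublets is the minimum (Result~\ref{r:seven}).
\item Any pattern of first generation couplings can be realized without FCNCs, and a simple formula gives the smallest possible $N$ (Result~\ref{r:first}).
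\end{itemize}

Several ingredients are known. Fayet derived the general couplings of a light gauge boson in the presence of several doublets, including the isovector axial term induced by mixing with the $Z$ \cite{Fayet90,Fayet20}. The light limit of our three generation solution is a point in that parameter space. Its fermion charges are those of the type-I $U(1)_R$ model \cite{Ko}, and a second doublet was used to obtain axial couplings in Ref.~\cite{DelleRose}. What we add there is the exact solution at every mass and the proof of uniqueness. Anomaly free two doublet models were classified for the SM fermion content in Ref.~\cite{Ordell}, and nonuniversal solutions with right-handed neutrinos appear in Refs.~\cite{Benavides,PS}. The charges in Sec.~\ref{sec:anom} overlap with those lists. The cancellation of $Z$--$Z'$ mixing between different doublets is also an old idea \cite{Fayet90,Carena,Chiang}.

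Section~\ref{sec:mass} gives the gauge boson spectrum, and Sec.~\ref{sec:int} turns it into a criterion for the fermion couplings. Section~\ref{sec:anom} solves the anomaly conditions. Quark mixing is treated in Sec.~\ref{sec:quark}, and neutrino masses and the vacuum in Sec.~\ref{sec:nu}. The main results are derived in Sec.~\ref{sec:pheno}, and we conclude in Sec.~\ref{sec:concl}.

%=====================================================================
\section{Mass Spectrum of the Neutral Gauge Bosons}\label{sec:mass}

We normalize hypercharge by $Q_{\rm em}=T^3+Y$, and write $s_W,c_W,t_W$ for the sine, cosine and tangent of $\theta_W$, with $t_W=g'/g$. With canonical gauge kinetic terms,
\begin{equation}
D_\mu=\partial_\mu+igT^aW^a_\mu+ig'YB_\mu+i\hat XC_\mu,\qquad \hat X=g_xX+\tilde gY,
\end{equation}
where $g_x\neq0$ and $\tilde g$ describes kinetic mixing. The doublets $\Phi_a$ have $Y=1/2$ and neutral VEVs $v_a/\sqrt2$. The singlets $\chi_j$ have VEVs $u_j/\sqrt2$. We define
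\begin{equation}
v^2=\sum_av_a^2,\qquad w_a=\frac{v_a^2}{v^2},\qquad M_W=\frac{gv}{2},\qquad r=\frac{M_{Z'}^2}{M_W^2}.
\end{equation}
Doublets of equal charge can be rotated so that only one has a VEV, and a doublet without a VEV affects neither fermion nor gauge boson masses. We therefore take the $N$ doublets to have distinct charges and $w_a>0$.

The photon is massless. In terms of $Z_0=c_WW^3-s_WB$, the remaining mass terms are
\begin{equation}\label{eq:Lmass}
\mathcal L_{\rm mass}=\frac12\sum_av_a^2\Big(\frac{g}{2c_W}Z_0-\hat X_aC\Big)^2+\frac12m_\chi^2C^2,\qquad m_\chi^2=g_x^2\sum_jX_{\chi_j}^2u_j^2 .
\end{equation}
We assume $M_{Z'}\neq M_Z$ throughout. For either mass ordering we write
\begin{equation}
Z_0=\cos\alpha\,Z+\sin\alpha\,Z',\qquad C=-\sin\alpha\,Z+\cos\alpha\,Z',\qquad\cos\alpha>0,
\end{equation}
and introduce
\begin{equation}\label{eq:xikappa}
\xi=gc_W\sin\alpha,\qquad \kappa_a=\frac{g}{2c_W}\sin\alpha-\hat X_a\cos\alpha .
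\end{equation}
The vector $(\sin\alpha,\cos\alpha)$ is an eigenvector of the mass matrix with eigenvalue $M_{Z'}^2$ precisely when
\begin{equation}
\frac{g}{2c_W}\sum_av_a^2\kappa_a=M_{Z'}^2\sin\alpha,\qquad
-\sum_av_a^2\hat X_a\kappa_a+m_\chi^2\cos\alpha=M_{Z'}^2\cos\alpha .
\end{equation}
We keep the first equation, and replace the second by $\sin\alpha$ times the first plus $\cos\alpha$ times the second. This gives the equivalent pair
\begin{align}
\sum_aw_a\kappa_a&=\frac{r}{2}\,\xi,\label{eq:sum}\\
v^2\sum_aw_a\kappa_a^2+m_\chi^2\cos^2\alpha&=M_{Z'}^2 .\label{eq:norm}
\end{align}
The $Z_0Z_0$ entry of the mass matrix gives, for $\rho=M_W^2/(c_W^2M_Z^2)$,
\begin{equation}\label{eq:rho}
\rho-1=\Big(\frac{M_{Z'}^2}{M_Z^2}-1\Big)\frac{\xi^2}{g^2c_W^2}.
\end{equation}
These are the standard mixing relations \cite{Langacker} in different variables; see Ref.~\cite{Bento} for related unitarity sum rules. The variables are useful because $\xi$ and $\kappa_a$ can be read off from the physical fermion couplings, as we show next.

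%=====================================================================
\section{Interactions of the $Z'$ with fermions}\label{sec:int}

The physical $Z'$ couples to the generator
\begin{equation}\label{eq:G}
G=\frac{g}{c_W}(T^3-s_W^2Q_{\rm em})\sin\alpha+\hat X\cos\alpha=\xi\,T^3+x,\qquad x\equiv\hat X\cos\alpha-\xi t_W^2Y .
\end{equation}
The charge $x$ is a combination of $X$ and $Y$ in which $X$ has a nonzero coefficient. It is therefore anomaly free exactly when $X$ is, and it allows the same Yukawa couplings. We denote by $h_a$ the $x$ charge of $\Phi_a$. Evaluating $G$ on the neutral component of $\Phi_a$ gives
\begin{equation}\label{eq:kh}
\kappa_a=\frac{\xi}{2}-h_a .
\end{equation}

For $f=u,d,e$ we write
\begin{equation}
-\mathcal L=Z'_\mu\,\bar f\gamma^\mu\big(g_L^fP_L+g_R^fP_R\big)f,\qquad C^f_{V,A}=\tfrac12\big(g_L^f\pm g_R^f\big),
\end{equation}
where $g^f_{L,R}$ are Hermitian matrices in generation space. A coupling is \emph{purely axial} if $C_V=0$ in the mass basis. A model is \emph{flavor conserving} if all six matrices $g^f_{L,R}$ are diagonal in that basis.

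The terms $\overline Q\tilde\Phi_au_R$, $\overline Q\Phi_ad_R$ and $\overline L\Phi_ae_R$ require $h_a$ to equal $x_u-x_Q$, $x_Q-x_d$ and $x_L-x_e$, respectively. Hence, in any basis where $G$ is diagonal, the mass matrices obey
\begin{equation}\label{eq:select}
(\mathcal M_f)_{ij}\neq0\quad\Longrightarrow\quad (g_L^f)_{ii}-(g_R^f)_{jj}=2T^3_f\,\kappa_a\ \text{ for some }a .
\end{equation}
In a flavor conserving model, a fermion that takes its mass from $\Phi_a$ thus has $C_A=T^3_f\kappa_a$.

The construction can be reversed. Suppose that $x$, $\xi$, $M_{Z'}$ and the $w_a$ are given, and define $\kappa_a$ by Eq.~\eqref{eq:kh}. Choose
\begin{equation}\label{eq:inverse}
\sin\alpha=\frac{\xi}{gc_W},\qquad g_xX=\frac{x}{\cos\alpha},\qquad\tilde g=\frac{\xi t_W^2}{\cos\alpha},
\end{equation}
and fix $m_\chi$ from Eq.~\eqref{eq:norm}. If Eq.~\eqref{eq:sum} holds, both eigenvalue equations are satisfied. This proves the following criterion.

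\begin{result}\label{r:crit}
Let $x$ be an anomaly free charge assignment. A $Z'$ of mass $M_{Z'}$ coupled to $\xi T^3+x$, with $m_\chi>0$, exists if and only if there are weights $w_a>0$ of unit sum that satisfy Eq.~\eqref{eq:sum} together with
\begin{equation}\label{eq:ineq}
|\xi|<gc_W,\qquad v^2\sum_aw_a\kappa_a^2<M_{Z'}^2 .
\end{equation}
\end{result}

Equation~\eqref{eq:sum} is unchanged by a common rescaling of $\xi$ and $x$. It therefore constrains the \emph{pattern} of the couplings, while Eq.~\eqref{eq:ineq} only bounds their overall \emph{strength}. Kinetic mixing is not essential: the choice $\tilde g=0$, $g_xX=(x+\xi t_W^2Y)/\cos\alpha$ gives the same $\hat X$. The charges then depend on $\theta_W$, as they do in Ref.~\cite{PS}.

\subsection{Light $Z'$ scenario}

For $N=1$, Eq.~\eqref{eq:sum} gives $C_A^f=T^3_f\,\xi r/2$. This is the exact form of the suppression found in Refs.~\cite{Fayet90,Kahn}. For $N\geq2$, only the weighted mean of the $\kappa_a$ has to be small. The doublet that compensates the others need not couple to any fermion, so unsuppressed axial couplings do not require flavor specific charges.

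\subsection{Heavy $Z'$ scenario}

The inequality $(\sum w_a\kappa_a)^2\leq\sum w_a\kappa_a^2$, combined with Eqs.~\eqref{eq:sum} and \eqref{eq:norm}, gives
\begin{equation}\label{eq:decouple}
|\xi|\leq g\,\frac{M_W}{M_{Z'}}
\end{equation}
for any $N$. A pattern with $\xi\neq0$ must therefore weaken as the $Z'$ becomes heavy. A pattern with $\xi=0$ has $\alpha=0$ and $\rho=1$, and the $Z$ keeps its SM couplings. In that case Eq.~\eqref{eq:sum} reduces to the mass independent condition $\sum w_ah_a=0$.

%=====================================================================
\section{Anomaly Cancellation}\label{sec:anom}

With sums running over the three generations, the anomaly conditions for $x$ are
\begin{subequations}\label{eq:anom}
\begin{align}
&\textstyle\sum(2x_Q-x_u-x_d)=0,\label{eq:a1}\\
&\textstyle\sum(3x_Q+x_L)=0,\label{eq:a2}\\
&\textstyle\sum(x_Q+3x_L-8x_u-2x_d-6x_e)=0,\label{eq:a3}\\
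&\textstyle\sum(x_Q^2-x_L^2-2x_u^2+x_d^2+x_e^2)=0,\label{eq:a4}\\
&\textstyle\mathcal A_p\equiv\sum(6x_Q^p+2x_L^p-3x_u^p-3x_d^p-x_e^p-x_\nu^p)=0,\qquad p=1,3.\label{eq:a5}
\end{align}
\end{subequations}
Our no-go statements use only Eqs.~\eqref{eq:a1}--\eqref{eq:a4}. They remain true for any number of SM singlet fermions.

Consider a flavor conserving model. The matrix $x_Q$ is diagonal in both the up and the down mass basis, with entries $q_i$ and $q'_j$. These bases are related by the CKM matrix $V$, so $(q_i-q_j')V_{ij}=0$. Since no $V_{ij}$ vanishes, the three quark doublets have a common charge $q$. By Eq.~\eqref{eq:select}, the charges of the mass eigenstates are then
\begin{equation}\label{eq:param}
x_{Q_i}=q,\quad x_{u_i}=q+h^u_i,\quad x_{d_i}=q-h^d_i,\quad x_{L_i}=l_i\equiv\lambda_i-3q,\quad x_{e_i}=l_i-h^e_i,
\end{equation}
where each $h_i^f$ is one of the $h_a$. Substituting into Eqs.~\eqref{eq:a1}--\eqref{eq:a4} in turn gives
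\begin{gather}
\sum_i\lambda_i=0,\qquad\sum_ih^u_i=\sum_ih^d_i=\sum_ih^e_i,\label{eq:lin}\\
\sum_i\big[(h^d_i)^2+(h^e_i)^2-2(h^u_i)^2\big]=2\sum_i\lambda_ih^e_i .\label{eq:quad}
\end{gather}

Suppose that the triples $h^u,h^d,h^e$ are permutations of one another. The conditions reduce to
\begin{equation}\label{eq:perm}
\sum_i\lambda_i=\sum_i\lambda_ih^e_i=0 .
\end{equation}
Using the identity $2y^3-(y+h)^3-(y-h)^3=-6yh^2$ for both quarks and leptons, we also find
\begin{equation}\label{eq:nu}
x_{\nu_i}=l_i+h_i^e\quad\Longrightarrow\quad\mathcal A_1=0,\qquad\mathcal A_3=-6\sum_i\lambda_i(h^e_i)^2 .
\end{equation}

For $N\leq2$, Eq.~\eqref{eq:lin} forces $h_2$ to occur equally often in the three triples, so they are indeed permutations of one another. After exchanging $\Phi_1$ and $\Phi_2$ if necessary, $h_2$ occurs either not at all or once in each triple. The following two scenarios therefore exhaust the SM fermion charges of flavor conserving models with $N\leq2$.

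\subsection{Scenario (I): One doublet gives mass to all charged fermions}

Here every $h_i^f$ equals $h_1$, and the only condition is $\sum\lambda_i=0$. The charges $q$ and $h_1$ are free, and so is $h_2$ if a second doublet is present. The neutrino charges of Eq.~\eqref{eq:nu} give $\mathcal A_3=0$.

\subsection{Scenario (II): The second doublet gives mass to one fermion of each type}

Here one up-type quark, one down-type quark and one charged lepton take their masses from $\Phi_2$. Each of the three can belong to any generation. Equation~\eqref{eq:perm} says that the selected lepton has $\lambda=0$ and that the other two have opposite $\lambda$. The charges $q$, $h_1$ and $h_2$ are free. Again Eq.~\eqref{eq:nu} gives $\mathcal A_3=0$.

Models M1 and M5 of Ref.~\cite{Ordell} are members of these two families for which the right-handed neutrinos drop out of the anomalies. The freedom to select the three fermions of Scenario (II) from different generations will be essential in Sec.~\ref{sec:first}.

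%=====================================================================
\section{Quark mixing}\label{sec:quark}

\subsection{Flavor conserving models}\label{sec:fc}

Every assignment of the form \eqref{eq:param}, for any $N$, can reproduce the observed masses and mixing without FCNCs. Because $x_Q$ is universal, each right-handed quark can couple to all three $Q_i$ through its own doublet. We may therefore choose
\begin{equation}\label{eq:texture}
\mathcal M_u={\rm diag}(m_u,m_c,m_t),\quad\mathcal M_d=V\,{\rm diag}(m_d,m_s,m_b),\quad\mathcal M_e={\rm diag}(m_e,m_\mu,m_\tau).
\end{equation}
Only $d_L$ has to be rotated, and its couplings are universal. The $Z$ and $Z'$ couplings thus stay diagonal. The Yukawa matrix of $\Phi_a$ is proportional to $\mathcal M_f$ times a diagonal projector on the right, so the neutral scalar couplings are diagonal too.

In Scenario (I) the gauge symmetry itself forbids tree level quark FCNCs. When right-handed quarks of one type have different charges, Eq.~\eqref{eq:texture} is an allowed choice that the symmetry does not enforce.

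\subsection{Models with purely axial couplings for all quarks}\label{sec:axq}

We now allow FCNCs and require $C_V^u=C_V^d=0$ as matrices. Take a weak basis with $x_Q={\rm diag}(q_1,q_2,q_3)$. Choose the bases of $u_R$ and $d_R$ so that each is related to its mass basis by the same unitary matrix as $u_L$ and $d_L$, respectively. Then $\mathcal M_u$ and $\mathcal M_d$ are Hermitian and positive definite, and $g_R=-g_L$ holds in this basis as well. Hence
\begin{equation}\label{eq:axq}
x_{u_i}=-\frac\xi2-q_i,\qquad x_{d_i}=\frac\xi2-q_i,
\end{equation}
and Eq.~\eqref{eq:a1} gives $\sum q_i=0$. Let $K=\{\kappa_a-\xi\}$, a set with $N$ elements. Equation~\eqref{eq:select} becomes
\begin{equation}\label{eq:K}
(\mathcal M_u)_{ij}\neq0\ \Rightarrow\ q_i+q_j\in K,\qquad(\mathcal M_d)_{ij}\neq0\ \Rightarrow\ -(q_i+q_j)\in K .
\end{equation}
A positive definite matrix has no zero on its diagonal, so $K$ contains all the numbers $\pm2q_i$.

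Suppose that $N\leq3$ and that some $q_i$ is nonzero. All nonzero $q_i$ must have the same modulus, since otherwise $K$ would have at least four elements. Together with $\sum q_i=0$, this gives $(q_1,q_2,q_3)=(b,-b,0)$ up to ordering, and $K=\{0,\pm2b\}$. Then $\pm b\notin K$, so the $13$ and $23$ entries of both mass matrices vanish. The CKM matrix would have vanishing entries, which is excluded. Hence all $q_i$ vanish.

In a flavor conserving model the $q_i$ are equal, so they vanish for any $N$.

\begin{result}\label{r:quark}
Suppose that all quark couplings are purely axial, and that either $N\leq3$ or the model is flavor conserving. Then $C_A^u=-C_A^d=(\xi/2)\,\mathbf 1$.
\end{result}

The bound $N\leq3$ is sharp. Take $q_i=(b,-b,0)$, $\xi=0$, uncharged leptons and $K=\{0,\pm2b,b\}$. Each sum in Eq.~\eqref{eq:anom} runs over an odd polynomial in $q_i$ and so vanishes, and Eq.~\eqref{eq:sum} has a solution with positive weights. Equation~\eqref{eq:K} only demands $(\mathcal M_u)_{23}=(\mathcal M_d)_{13}=0$. Any pair of Hermitian matrices takes this form in a suitable orthonormal basis: choose $\hat e_3$ to be an eigenvector of $\mathcal M_u$, and $\hat e_1$ orthogonal to both $\hat e_3$ and $\mathcal M_d\hat e_3$. This four doublet model has FCNCs.

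%=====================================================================
\section{Neutrino masses, lepton mixing and the vacuum}\label{sec:nu}

Assume that all the numbers $h_a-h_b$ and $x_{\nu_i}+x_{\nu_j}$ are integer multiples of some $x_0$. This holds whenever the charges have rational ratios. Introduce singlets $\chi_1,\dots,\chi_J$ of charges $x_0,\dots,Jx_0$, with $J$ large enough that each of the nonzero numbers occurs up to sign. This set is sufficient, but usually not minimal.

\subsection{Neutrino masses}

Every entry of the Majorana mass matrix $\mathcal M_R$ of the $\nu_R$ is now allowed, either through a singlet VEV or as a bare mass. If each $x_{\nu_i}-l_i$ is the charge of a doublet, as in Eq.~\eqref{eq:nu}, a diagonal invertible Dirac matrix $m_D$ is allowed too. The type-I seesaw \cite{Minkowski} gives $m_\nu\simeq-m_D\mathcal M_R^{-1}m_D^T$. Any invertible symmetric $m_\nu$ is obtained by taking $\mathcal M_R=-m_D^Tm_\nu^{-1}m_D$, so the observed masses and mixing angles can be reproduced.

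\subsection{Scalar potential}

It remains to show that the VEVs required by Result~\ref{r:crit} minimize a renormalizable potential with no massless physical scalar. For each scalar multiplet $\phi_A$, let $R_A=|\phi_A|^2-|\langle\phi_A\rangle|^2$, and consider
\begin{align}\label{eq:V}
\mathcal V={}&\sum_{A,B}\Lambda_{AB}R_AR_B+\zeta\sum_{j<J}\big|\chi_1\chi_j-\mu_j\chi_{j+1}\big|^2\nonumber\\
&+\sum_{a>1}\Big(\zeta\,\big|\Phi_1^\dagger\Phi_a-\mu_a'\chi_{(a)}\big|^2+\zeta'\big|\Phi_1^T\sigma_2\Phi_a\big|^2\Big).
\end{align}
Here $\Lambda$ is positive definite, $\zeta,\zeta'>0$, and $\chi_{(a)}$ is the singlet or conjugate singlet of charge $h_a-h_1$. We fix $\mu_j$ and $\mu'_a$ so that every term vanishes at the desired real VEVs. Since $\mathcal V\geq0$, this point is a global minimum.

A massless fluctuation must leave each squared quantity unchanged at first order. The $R_A$ fix all radial modes. The $\zeta'$ terms tie the charged components of all doublets to that of $\Phi_1$. The $\zeta$ terms tie all phases to those of $\Phi_1$ and $\chi_1$. Four real directions remain, and they are the Goldstone modes absorbed by $W^\pm$, $Z$ and $Z'$.

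The CP-even mass matrix is $2\Lambda_{AB}v_Av_B+O(\zeta)$, where $v_A=\sqrt2\,|\langle\phi_A\rangle|$. For small $\zeta$ it can be made equal to any positive definite matrix. The 125~GeV scalar can thus be aligned with the electroweak VEV without any hierarchy among the $v_a$.

%=====================================================================
\section{Phenomenological Implications}\label{sec:pheno}

We now determine which coupling structures can be realized. The benchmark models used below are collected in Table~\ref{tab:bm}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{9pt}
\begin{tabular}{|c|c|c|c|}
\hline
Fields & BM1 & BM2 & BM3\\
\hline
$Q$ & $(0,0,0)$ & $(1,1,1)$ & $(1,1,1)$\\
$u_R$ & $(-1,-1,-1)$ & $(-1,-1,-1)$ & $(-1,3,3)$\\
$d_R$ & $(1,1,1)$ & $(-1,-1,11)$ & $(-1,-1,3)$\\
$L$ & $(0,0,0)$ & $(1,1,-11)$ & $(1,-7,-3)$\\
$e_R$ & $(1,1,1)$ & $(-1,-1,-1)$ & $(-1,-9,-1)$\\
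$\nu_R$ & $(-1,-1,-1)$ & $(15,-9,-21)$ & $(3,-5,-5)$\\
\hline
$\Phi_1,\Phi_2,\dots$ & $-1,\ k-1$ & $-2,\ 2,\ -10,\ [14]$ & $2,\ -2$\\
$\tilde g$ & $2t_W^2g_x$ & $0$ & $0$\\
\hline
Purely axial & all nine & $u,c,t,d,s,e,\mu$ & $u,d,s,e$\\
$Z$--$Z'$ mixing & Eq.~\eqref{eq:bm1} & none & none\\
\hline
\end{tabular}
\caption{$U(1)_X$ charges of the benchmark models, with generations ordered by charged fermion mass. The bracketed doublet of BM2 is needed only for neutrino masses.}
\label{tab:bm}
\end{table}

\subsection{Purely axial couplings for all three generations}\label{sec:nine}

Let $N\leq2$, and let all charged fermions be purely axial. FCNCs are not excluded by assumption. By Sec.~\ref{sec:axq}, all $q_i$ vanish, and so $0\in K$.

We treat the leptons in the same way. In a basis with $x_L={\rm diag}(l_1,l_2,l_3)$ and $\mathcal M_e$ positive definite, we have $x_{e_i}=\xi/2-l_i$. The diagonal entries of $\mathcal M_e$ require $-2l_i\in K$. As $K$ has at most one nonzero element, all nonzero $l_i$ are equal. Equation~\eqref{eq:a2} gives $\sum l_i=0$, so every $l_i$ vanishes. The couplings must therefore be
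\begin{equation}\label{eq:iso}
C_V^f=0,\qquad C_A^{u,c,t}=g_A,\qquad C_A^{d,s,b}=C_A^{e,\mu,\tau}=-g_A,\qquad g_L^{\nu}=g_A,
\end{equation}
where $g_A=\xi/2$.

Conversely, these couplings correspond to $x=g_AX$, with $X$ given by BM1. This is Scenario (I) with $q=\lambda_i=0$ and $h_1=-g_A$, so it is anomaly free. We have $\kappa_1=2g_A$ and $\kappa_2=(2-k)g_A$. For $g_A\neq0$, Eq.~\eqref{eq:sum} reads $2-kw_2=r$. With a single doublet it requires $r=2$. With two doublets, Eqs.~\eqref{eq:sum} and \eqref{eq:inverse} give
\begin{equation}\label{eq:bm1}
\frac{v_2^2}{v^2}=\frac1k\Big(2-\frac{M_{Z'}^2}{M_W^2}\Big),\qquad\tilde g=2t_W^2g_x,\qquad\tan\alpha=\frac{2g_x}{gc_W},\qquad g_A=g_x\cos\alpha .
\end{equation}
For any $r\neq2$, take $k$ to be an even integer with the sign of $2-r$ and $|k|\geq2|2-r|$. Then $0<w_2\leq1/2$, so the top Yukawa coupling is at most $\sqrt2$ times its SM value. Equation~\eqref{eq:norm} becomes
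\begin{equation}\label{eq:bm1mass}
M_{Z'}^2=g_A^2\Big[(r^2+k^2w_1w_2)\,v^2+\sum_jX_{\chi_j}^2u_j^2\Big],
\end{equation}
which can be solved for the singlet VEVs whenever $g_A$ is small enough. The gauge symmetry forbids all Yukawa couplings of $\Phi_2$ and allows arbitrary ones for $\Phi_1$. There are thus no tree level FCNCs among the charged fermions, and Sec.~\ref{sec:nu} supplies the neutrino masses and the vacuum.

\begin{result}\label{r:nine}
With at most two doublets, a $Z'$ with purely axial couplings to all nine charged fermions, not all zero, must have the couplings \eqref{eq:iso}. They are realized with integer charges and without FCNCs for every $M_{Z'}\neq M_Z$ and all sufficiently small $g_A$. One doublet suffices if and only if $M_{Z'}=\sqrt2M_W$.
\end{result}

The choice $k=4$ covers the whole range $M_{Z'}<\sqrt2M_W$. It needs only one singlet $\chi$, of charge $2$ and VEV $u/\sqrt2$. This field gives the $\nu_R$ their Majorana masses, and $\chi^2$ takes the place of $\chi_{(2)}$ in Eq.~\eqref{eq:V}. The exact relations are then
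\begin{equation}
\frac{v_1^2-v_2^2}{v^2}=\frac{M_{Z'}^2}{2M_W^2},\qquad M_{Z'}=2|g_A|\sqrt{v^2+u^2}.
\end{equation}

For a heavy $Z'$ the solution has two costs, which uniqueness shows to be unavoidable. The second doublet needs a large charge, $|k|>r-2$. The coupling also obeys $|g_A|\leq gM_W/(2M_{Z'})$ by Eq.~\eqref{eq:decouple}. Imposing $|\rho-1|\lesssim10^{-3}$ in Eq.~\eqref{eq:rho} tightens this to $|g_A|\lesssim10^{-2}M_Z/M_{Z'}$ for $M_{Z'}\gg M_Z$. By Result~\ref{r:quark}, adding doublets cannot relax these bounds on the quark couplings in a flavor conserving model. A more strongly coupled heavy $Z'$ must have vector couplings to some quark, and we turn to this case next.

\subsection{Two generations and a heavy $Z'$ without mixing}\label{sec:two}

We first examine the two generation benchmark of Ref.~\cite{PS} in the mass basis. In units of $g_xc_W^2$, its gauge basis couplings are $g_L^d={\rm diag}(-1,-1,1)$ and $g_R^d=\mathbf 1$. Its up quark mass matrix is block diagonal. The rotation to the mass basis therefore gives
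\begin{equation}
(C_V^d)_{ij}=g_xc_W^2\,V_{ti}^*V_{tj},
\end{equation}
whatever the right-handed rotations. These couplings are CKM suppressed, but they cannot be removed, and they include $b\to s$ and $s\to d$ transitions.

In a flavor conserving model, Eq.~\eqref{eq:param} shows that an up-type quark, a down-type quark or a charged lepton is purely axial when, respectively,
\begin{equation}\label{eq:axcond}
h^u_i=-\frac\xi2-2q,\qquad h^d_i=-\frac\xi2+2q,\qquad h^e_i=-\frac\xi2+2l_i .
\end{equation}
Let $N\leq2$, and let the first two generations be purely axial. Then $u$ and $c$ share a doublet, which must be $\Phi_1$ in both scenarios. The same holds for $d$ and $s$. Hence $q=0$ and $h_1=-\xi/2$. A lepton coupled to $\Phi_2$ has $l=\lambda=0$, so it cannot be purely axial, because $h_2\neq h_1$. Thus $e$ and $\mu$ couple to $\Phi_1$, and all $l_i$ vanish.

The first two generations therefore have the couplings \eqref{eq:iso}. The third takes its masses either entirely from $\Phi_1$, as in BM1, or entirely from $\Phi_2$. In the second case it has $C_A=T^3_f\kappa_2$, with $\kappa_2=g_A(r-2w_1)/w_2$. This is an exact, FCNC free counterpart of the benchmark of Ref.~\cite{PS}, and its third generation becomes purely vector as $r,w_1\to0$. In both cases $\xi=2g_A$, so an unmixed $Z'$ requires $N\geq3$.

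Three doublets are enough. In units of $g_x$, BM2 has the form \eqref{eq:param} with
\begin{equation}
q=1,\qquad h^u=(-2,-2,-2),\qquad h^d=h^e=(2,2,-10),\qquad\lambda=(4,4,-8).
\end{equation}
The $\lambda_i$ sum to zero and each triple $h^f$ sums to $-6$. Equation~\eqref{eq:quad} reads $108+108-24=2\times96$. The SM fermions contribute $-15$ to $\mathcal A_1$ and $-6615$ to $\mathcal A_3$. The right-handed neutrinos cancel both, since
\begin{equation}
15-9-21=-15,\qquad15^3-9^3-21^3=-6615 .
\end{equation}
With $\tilde g=0$, the $Z$--$Z'$ mixing vanishes when $w_2=w_1+5w_3$, for example at $w=(0.44,0.54,0.02)$. The mass matrices \eqref{eq:texture} then give
\begin{equation}\label{eq:bm2}
C_V^f=0,\qquad C_A^f=g_x\qquad\text{for }f=u,c,t,d,s,e,\mu,
\end{equation}
at any $M_{Z'}$, with $\rho=1$ and exact $e$--$\mu$ universality.

A fourth doublet of charge $14$ makes $m_D$ invertible, because $x_{\nu_i}-l_i=(14,-10,-10)$. The mixing then vanishes for $w_2+7w_4=w_1+5w_3$, for example at $w=(0.44,0.44,0.07,0.05)$. At this point Eq.~\eqref{eq:ineq} requires only $M_{Z'}>4.51\,g_xv$, so the allowed coupling does not decrease with the mass.

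No flavor conserving model without mixing does better. If eight charged fermions are purely axial, then two of the sectors $u,d,e$ are entirely so. For $\xi=0$, Eq.~\eqref{eq:axcond} shows that an entirely axial sector has
\begin{equation}
\sum_ih^u_i=-6q,\qquad\sum_ih^d_i=6q,\qquad\text{or}\qquad\sum_ih_i^e=-18q,
\end{equation}
respectively. By Eq.~\eqref{eq:lin}, any two of these force $q=0$. Every purely axial quark then decouples.

\begin{result}\label{r:seven}
Consider flavor conserving models without $Z$--$Z'$ mixing in which some quark has a nonzero purely axial coupling. For any $N$, at most seven charged fermions are purely axial. If the first two generations are among them, then $N\geq3$. BM2 attains both bounds.
\end{result}

\subsection{Arbitrary vector and axial couplings for the first generation}\label{sec:first}

Many low energy analyses specify only the six couplings $g_{L,R}^f$ of $f=u,d,e$. In a flavor conserving model these numbers fix
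\begin{equation}\label{eq:data}
\xi=g_L^u-g_L^d,\qquad q=\tfrac12(g_L^u+g_L^d),\qquad\lambda_1=g_L^e+2g_L^u+g_L^d,\qquad h_1^f=\frac\xi2-\kappa_f,
\end{equation}
where
\begin{equation}
(\kappa_u,\kappa_d,\kappa_e)=(2C_A^u,\,-2C_A^d,\,-2C_A^e).
\end{equation}
Let $n$ be the number of distinct values among $\kappa_u,\kappa_d,\kappa_e$. We call the pattern \emph{balanced} at the mass $M_{Z'}$ if $r\xi/2$ lies strictly between the smallest and the largest of them, or equals all three.

\begin{result}\label{r:first}
For every $M_{Z'}\neq M_Z$, every pattern of first generation couplings is realized, at sufficiently small overall strength, by an anomaly free flavor conserving model with the observed charged fermion masses and CKM matrix. The smallest possible number of doublets is
\begin{equation}\label{eq:Nmin}
N_{\min}=\begin{cases}n&\text{if the pattern is balanced,}\\ n+1&\text{otherwise.}\end{cases}
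\end{equation}
\end{result}

The lower bound follows from Eq.~\eqref{eq:select}, which says that each $\kappa_f$ is one of the $\kappa_a$. Hence $N\geq n$. If $N=n$, Eq.~\eqref{eq:sum} expresses $r\xi/2$ as a mean of the $\kappa_f$ with positive weights, so the pattern is balanced.

To attain the bound, we first extend Eq.~\eqref{eq:data} to an anomaly free assignment with $n$ doublets.
\begin{itemize}
\item For $n=1$, use Scenario (I) with $\lambda=(\lambda_1,-\lambda_1,0)$.
\item For $n=2$, use Scenario (II) with the same $\lambda$, and let $\Phi_1$ be the doublet of the electron. The lepton coupled to $\Phi_2$ is the $\tau$. The up-type quark coupled to $\Phi_2$ is $u$ if $\kappa_u\neq\kappa_e$, and $t$ otherwise. The down-type quark is $d$ if $\kappa_d\neq\kappa_e$, and $b$ otherwise.
\item For $n=3$, complete each triple $h^f$ so that it contains all three values. Since $h^e_2\neq h^e_3$, Eq.~\eqref{eq:perm} has a unique solution for $\lambda_2$ and $\lambda_3$. Equation~\eqref{eq:a5} now prescribes $\sum x_\nu=S_1$ and $\sum x_\nu^3=S_3$ for some real $S_1,S_3$. A solution is
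\begin{equation}\label{eq:nureal}
x_{\nu_{1,2}}=\frac{t\pm\Delta}{2},\qquad x_{\nu_3}=S_1-t,\qquad\Delta^2=\frac{4S_3-4(S_1-t)^3-t^3}{3t}.
\end{equation}
It is real for large $t$, because $\Delta^2/t^2\to1$.
\end{itemize}
If the pattern is balanced, Eq.~\eqref{eq:sum} has a solution with positive weights. Otherwise we add one doublet without Yukawa couplings, and choose its charge so that $r\xi/2$ lies strictly between the extreme $\kappa_a$. This does not affect the anomalies. Result~\ref{r:crit} and Sec.~\ref{sec:fc} then complete the proof.

For $n\leq2$, and for $n=3$ with $\lambda_1=0$, the neutrino charges can be taken from Eq.~\eqref{eq:nu}. If the six couplings have rational ratios, all charges can then be chosen to be integers, and Sec.~\ref{sec:nu} applies in full.

For $n=3$ with $\lambda_1\neq0$, the charges \eqref{eq:nureal} are in general irrational and allow no Dirac masses. In this case we do not obtain neutrino masses with the minimal field content. One remedy, in the spirit of Ref.~\cite{BDS}, is to keep Eq.~\eqref{eq:nu} and add four more right-handed singlets of charges $(y+\delta,\,y-\delta,\,-y,\,-y)$. Their charges sum to zero and their cubes sum to $6y\delta^2$. The anomalies then cancel for $y\delta^2=-\sum\lambda_i(h_i^e)^2$, which has rational solutions for rational input.

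\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{|l|c|c|c|l|}
\hline
Pattern & $(C_A^u,C_A^d,C_A^e)$ & $(\kappa_u,\kappa_d,\kappa_e)$ & $r\xi/2$ & $N_{\min}$\\
\hline
Isovector & $(1,-1,-1)$ & $(2,2,2)$ & $r$ & $2$ ($1$ if $r=2$)\\
Universal & $(1,1,1)$ & $(2,-2,-2)$ & $0$ & $2$\\
Quarks only & $(1,1,0)$ & $(2,-2,0)$ & $0$ & $3$\\
Electron only & $(0,0,1)$ & $(0,0,-2)$ & $0$ & $3$\\
No $\nu_e$ coupling & $(1,-1,-2)$ & $(2,2,4)$ & $r$ & $3$ ($2$ if $2<r<4$)\\
\hline
\end{tabular}
\caption{Smallest number of doublets for some purely axial first generation patterns. Couplings are in units of the overall strength, and $r=M_{Z'}^2/M_W^2$.}
\label{tab:Nmin}
\end{table}

Table~\ref{tab:Nmin} lists some examples. Equal axial couplings to $u$, $d$ and $e$ need only two doublets and no new charged fermions. For this pattern the construction above gives BM3, which has $v_1=v_2$ and no $Z$--$Z'$ mixing at any mass. Its heavier fermions $c,b,t,\mu,\tau$ carry the vector couplings that cancel the anomalies.

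\subsection{Purely axial couplings and neutrino scattering}

Reference~\cite{PS} obtains purely axial couplings in one model and vanishing neutrino couplings in another. Result~\ref{r:first} shows when the two features can be combined without FCNCs.

Let $u$, $d$ and $e$ have nonzero purely axial couplings. The electron neutrino coupling is
\begin{equation}
g_L^{\nu_e}=g_L^e+\xi=\tfrac12(\kappa_u+\kappa_d-\kappa_e).
\end{equation}
If it vanishes, $\kappa_e$ differs from both $\kappa_u$ and $\kappa_d$. Having $N\leq2$ then requires $\kappa_u=\kappa_d=\kappa_e/2$, which is the last row of Table~\ref{tab:Nmin}. This pattern is balanced only for $\sqrt2M_W<M_{Z'}<2M_W$.

A light $Z'$ that is purely axial for the first generation and decoupled from $\nu_e$ is therefore impossible with two doublets, and possible with three. The three doublet model constructed above still couples to $\nu_\mu$ and $\nu_\tau$.

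%=====================================================================
\section{Conclusion}\label{sec:concl}

We have studied the $Z'$ couplings that a chiral $U(1)_X$ can produce when three right-handed neutrinos are the only new fermions. Writing the physical generator as $\xi T^3+x$ reduces the problem to the anomaly conditions for $x$ and one exact linear relation among the doublet VEVs.

Two doublets allow purely axial couplings for all three generations, in the mass basis and without FCNCs, for a light or a heavy $Z'$. The pattern is unique, and its allowed strength falls as $1/M_{Z'}$ at large mass. A third doublet removes the need for $Z$--$Z'$ mixing, while seven of the nine charged fermions remain purely axial, which is the most possible. For the first generation alone, anomaly cancellation excludes no pattern of vector and axial couplings, and Eq.~\eqref{eq:Nmin} gives the number of doublets needed.

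These are tree level statements about which couplings can be realized. As in Ref.~\cite{PS}, exact axiality relies on relations among parameters that no symmetry protects, so loops will induce small vector and flavor changing terms. We have not performed a fit to data. A light $Z'$ coupled to nonconserved currents is strongly constrained by rare meson decays \cite{Dror,Hostert}, and a heavy $Z'$ and the additional scalars are subject to collider searches. The models given here fix the couplings to all three generations, as those analyses require.

\end{document}
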